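\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{fullpage,microtype,tikz}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Ferm}{\mathrm{Ferm}}
\newcommand{\Imm}{\mathrm{Imm}}
\newcommand{\Q}{\mathbb{Q}}

\title{A short proof that the fermionant is hard on planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mertens and Moore proved that the fermionant $\Ferm_k$ of a planar graph is \#P-hard for $k>2$, using Vertigan's classification of the planar Tutte polynomial.  We give an elementary one-page proof by reduction from counting matchings.  Replace each edge of a graph by $r$ paths of length two, and hang one triangle from each new vertex and $s$ from each old one.  Up to a known factor, the fermionant is then a polynomial in $r$ and $s$, and the number of matchings of each size can be read from a single coefficient.  The reduction needs no weighted gadgets and no cancellation of cycle covers.  It applies to every $k \ne 0,1$, and produces simple undirected planar graphs.
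\end{abstract}

\section{Introduction}

Write $c(\pi)$ for the number of cycles of a permutation $\pi$.  In their study of strongly correlated electrons, Chandrasekharan and Wiese~\cite{cw} associated with an $n \times n$ matrix $A$ the \emph{fermionant}
\[
\Ferm_k \,A = (-1)^n \sum_{\pi \in S_n} (-k)^{c(\pi)} \prod_{i=1}^n A_{i,\pi(i)} \, .
\]
It vanishes at $k=0$ and equals the determinant at $k=1$.  The main theorem of Mertens and Moore~\cite{mm} says that it is \#P-hard for each constant $k>2$, even on planar graphs.  Our purpose is to give a simpler proof, which covers the other values of $k$ at no extra cost.
\begin{theorem}
\label{thm:main}
Fix any $k \notin \{0,1\}$.  Then evaluating $\Ferm_k$ on adjacency matrices of simple undirected planar graphs is \#P-hard under polynomial-time Turing reductions.
\end{theorem}
\noindent
Here $k$ need not be an integer; all arithmetic is exact, in the field $\Q(k)$.  An undirected edge can be read as a pair of opposite arcs, so the theorem also holds for directed planar graphs, which are the ones produced in~\cite{mm} for $k>2$.

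We start from one counting problem, the same for every $k$.  A \emph{matching} is a set of pairwise disjoint edges, which need not cover all the vertices.
\begin{theorem}[Jerrum~\cite{jerrum}]
\label{thm:jerrum}
Counting the matchings of a loopless planar graph, with parallel edges allowed, is \#P-hard under polynomial-time Turing reductions.
\end{theorem}
\noindent
Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from this.  So that the reader can see the entire argument, Section~\ref{sec:jerrum} recalls the short proof of Theorem~\ref{thm:jerrum}.  The only result we then take on trust is Valiant's theorem that the permanent of a $0$-$1$ matrix is \#P-hard~\cite{valiant}.

Earlier proofs take one of two routes.  Mertens and Moore pass through line digraphs, medial graphs, and Martin's identity for circuit partitions to reach the Tutte polynomial at $(1-k,1-k)$.  All of the hardness is then supplied by Vertigan's classification~\cite{vertigan} of the points where the Tutte polynomial is hard on planar graphs.

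The other route uses weighted gadgets to make unwanted cycle covers cancel.  Up to sign, the fermionant is a specialization of the cover polynomial of a digraph.  Bl\"aser and Dell~\cite{bd} determined the complexity of this polynomial, and Bl\"aser and Curticapean~\cite{bc} extended almost all of their dichotomy to planar digraphs.  Without planarity, de Rugy-Altherre~\cite{dra} proved that the fermionant is hard for rational $k \ne 0,1$ by tying copies of a graph together with weighted gadgets.  Thus we do not claim the wider range of $k$ as new.  For general matrices, there are also recent reductions from the permanent by Dong, Wu, and Gao~\cite{dwg}, for $k=2$, and by Qiang et al.~\cite{qiang}.

The closest work to ours is Curticapean's dichotomy for immanants~\cite{curticapean}, which develops an idea from~\cite{bc}.  He reduces from matchings by replacing each edge with a directed gadget containing a weight $-1$.  Unwanted covers cancel in pairs, and each matched edge is left in one of four states.  The edge-by-edge encoding of matchings, and the four states that appear below, should be credited to that work.  Our simplification is to let the unwanted covers stay.  If each edge is replaced by $r$ identical paths, those covers contribute only to higher powers of $r$, so the standard technique of thickening and interpolation~\cite{jvw} already isolates the matchings.  There is no cancellation to verify, and there are no weights to simulate afterwards with zeros and ones.

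As in~\cite{mm}, there is a consequence for the immanants $\Imm_\lambda \,A = \sum_\pi \chi_\lambda(\pi) \prod_i A_{i,\pi(i)}$, where $\chi_\lambda$ is the irreducible character with Young diagram $\lambda$.  It is shown there that $\Ferm_2$ is an explicit linear combination of the $O(n)$ immanants whose diagrams have at most two columns.  Hence the case $k=2$ of Theorem~\ref{thm:main} gives the following.
\begin{corollary}
Given the adjacency matrix $A$ of a simple undirected planar graph and a diagram $\lambda$ with at most two columns, it is \#P-hard under Turing reductions to compute $\Imm_\lambda \,A$.
\end{corollary}

\section{\#P-hardness from planar matchings}
\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $z=-k$.  A \emph{packing} in a simple graph $H$ is a set of vertex-disjoint directed cycles, where an edge traversed in both directions counts as a $2$-cycle.  A packing with $c$ cycles has weight $z^c$, and it is a \emph{cover} if it uses every vertex.  The total weight of the covers is
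\[
Z(H) = (-1)^{|V(H)|} \,\Ferm_k \,A_H \, ,
\]
where $A_H$ is the adjacency matrix of $H$.

Let $G=(V,E)$ be a planar graph as in Theorem~\ref{thm:jerrum}, with $n$ vertices and $m$ edges.  Let $N_j$ be the number of its matchings with $j$ edges.  Given positive integers $r$ and $s$, form $G_r$ by replacing each edge $uv$ with $r$ new vertices, its \emph{midpoints}, each adjacent to $u$ and $v$.  Then form $G_{r,s}$ by hanging one triangle from each midpoint and $s$ triangles from each vertex of $V$, as in Figure~\ref{fig:edge}.  Each triangle consists of its base and two new vertices.  The graph $G_{r,s}$ is simple and planar.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[
  old/.style={circle,draw,fill=white,inner sep=2pt},
  midpt/.style={circle,fill=black,inner sep=1.8pt},
  tri/.style={circle,fill=gray,inner sep=1.1pt}]
\draw (-5.2,0) -- (-3.2,0);
\node[old,label=below:$u$] at (-5.2,0) {};
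\node[old,label=below:$v$] at (-3.2,0) {};
\node at (-2,0) {$\longrightarrow$};
\foreach \y in {-1.1,0,1.1} {
  \draw (0,0) -- (2,\y) -- (4,0);
  \draw[gray] (2,\y) -- ++(-0.25,0.45) node[tri]{} -- ++(0.5,0) node[tri]{} -- cycle;
  \node[midpt] at (2,\y) {};
}
\foreach \y in {-1,1} {
  \draw[gray] (0,0) -- (-0.3,0.55*\y) node[tri]{} -- (-0.62,0.17*\y) node[tri]{} -- cycle;
  \draw[gray] (4,0) -- (4.3,0.55*\y) node[tri]{} -- (4.62,0.17*\y) node[tri]{} -- cycle;
}
\node[old] at (0,0) {};
\node[old] at (4,0) {};
\node at (0.1,-0.38) {$u$};
\node at (3.9,-0.38) {$v$};
\end{tikzpicture}
\caption{The graph $G_{3,2}$ when $G$ is a single edge.  The midpoints are black.}
\label{fig:edge}
\end{figure}

In a cover of $G_{r,s}$, the two new vertices of a triangle either form a $2$-cycle, or join the base in one of two directed $3$-cycles.  (If one of them formed a $2$-cycle with the base, the other could not be covered.)  So each triangle supplies exactly one cycle, and the remaining cycles form a packing in $G_r$.  Conversely, we extend a packing in $G_r$ to a cover by choosing a triangle and an orientation at each vertex that it misses.  Since $G_r$ is bipartite, a packing that uses $\ell$ midpoints also uses $\ell$ vertices of $V$.  It therefore has $2^{mr-\ell} (2s)^{n-\ell}$ extensions, each with $mr+ns$ additional cycles.

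Now sort the packings in $G_r$ by the number $d_e$ of midpoints they use on each edge $e$, and write $|d|=\sum_e d_e = \ell \le n$.  The midpoints used on $e=uv$ have distinct successors in $\{u,v\}$, so $d_e \le 2$.  There are $\prod_e \binom{r}{d_e}$ ways to choose the midpoints.  Midpoints of the same edge are interchangeable, so the packings that use exactly the chosen ones have a total weight $W(d)$ that depends neither on the choice nor on $r$ and $s$.  Thus
\begin{equation}
\label{eq:poly}
\frac{Z(G_{r,s})}{2^{mr+n} \,z^{mr+ns}}
= \sum_{\substack{d \in \{0,1,2\}^E \\ |d| \le n}} \frac{W(d)}{4^{|d|}} \; s^{\,n-|d|} \prod_{e \in E} \binom{r}{d_e} \, .
\end{equation}
The right side is a polynomial $P(r,s)$ of degree at most $n$.

Consider the coefficient of $r^j s^{n-2j}$ in $P$, where $0 \le j \le n/2$.  Only terms with $|d|=2j$ have the right power of $s$.  In such a term at least $j$ of the $d_e$ are nonzero, and each of these gives a factor $r$ or $r(r-1)/2$.  So the term can contribute to $r^j$ only if exactly $j$ of them are nonzero.  That is, $d_e=2$ on a set $M$ of $j$ edges, and $d_e=0$ elsewhere.

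If a packing uses two midpoints of $uv$, their two predecessors must be $u$ and $v$.  A vertex has only one successor, so $W(d)=0$ unless $M$ is a matching.  If $M$ is a matching, its endpoints and the chosen midpoints form $j$ disjoint squares.  Each square can be covered by a $4$-cycle in two ways, or by two $2$-cycles in two ways, so $W(d)=(2z+2z^2)^j$.  Since the coefficient of $r$ in $\binom{r}{2}$ is $-1/2$, we obtain
\begin{equation}
\label{eq:coeff}
[r^j s^{n-2j}] \,P(r,s) = \left( \frac{k(1-k)}{16} \right)^{\!j} N_j \, .
\end{equation}

The reduction asks for the fermionant of $G_{r,s}$ for all $1 \le r,s \le n+1$.  Because $k \ne 0$, equation~\eqref{eq:poly} gives the values of $P$ on this grid, and Lagrange interpolation gives its coefficients.  All graphs and numbers involved have polynomial size.  Because $k(1-k) \ne 0$, equation~\eqref{eq:coeff} then gives every $N_j$.  Their sum is the number of matchings of $G$, which is \#P-hard to compute by Theorem~\ref{thm:jerrum}.
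\end{proof}

For example, if $G$ is a single edge then $W(0)=1$, $W(1)=2z$, and $W(2)=2z+2z^2$, so
\[
P(r,s) = s^2 - \frac{k}{2} \,rs + \frac{k(1-k)}{16} \,(r-r^2) \, .
\]
The coefficients of $s^2$ and $r$ record its two matchings.

\section{Planar matchings from the permanent}
\label{sec:jerrum}

This section is included for completeness.  The argument, including the crossing made of three parity gadgets and three equality gadgets, is due to Jerrum~\cite{jerrum}.

\begin{proof}[Proof of Theorem~\ref{thm:jerrum}]
For a graph $G$ with vertex weights $w(v) \in \{-1,0,1\}$, let
\[
\mu(G) = \sum_{\text{matchings } M} \;\; \prod_{v \text{ unmatched by } M} w(v) \, .
\]
If $G$ is the bipartite graph of a $0$-$1$ matrix and all weights are $0$, then $\mu(G)$ is the permanent of that matrix.  Draw $G$ in the plane with polynomially many crossings, each between just two edges.  We will remove the crossings one at a time, multiplying $\mu$ by $8$ each time.

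We use two planar blocks, each with three \emph{ports} on its outer face.  The block $T$ is a triangle of ports of weight $0$.  The block $K$ is a complete graph on three ports of weight $-1$ and a central vertex of weight $1$.  If $i$ ports are matched to the outside, a block contributes the value of $\mu$ on its remaining vertices.  Grouping the matchings by size, these values are
\[
\begin{array}{c|cccc}
 & i=0 & i=1 & i=2 & i=3 \\ \hline
T & 0 & 1 & 0 & 1 \\
K & \; -1+(3-3)+3=2 \; & \; 1+(1-2)=0 \; & \; -1+1=0 \; & 1
\end{array}
\]
So $T$ requires $i$ to be odd, and $K$ requires $i$ to be $0$ or $3$.  Replace two crossing edges $uv$ and $u'v'$ by the following gadget, with the six blocks drawn in a small disk around the crossing:
\begin{center}
\begin{tikzpicture}[xscale=1.5,yscale=1.2,blk/.style={draw,circle,inner sep=2pt}]
\node (u) at (0,1) {$u$};
\node (up) at (4,1) {$u'$};
\node (vp) at (0,0) {$v'$};
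\node (v) at (4,0) {$v$};
\node[blk] (a) at (1,1) {$K$};
\node[blk] (b) at (2,1) {$T$};
\node[blk] (c) at (3,1) {$K$};
\node[blk] (d) at (1,0) {$T$};
\node[blk] (e) at (2,0) {$K$};
\node[blk] (f) at (3,0) {$T$};
\draw (u) -- (a) -- (b) -- (c) -- (up);
\draw (vp) -- (d) -- (e) -- (f) -- (v);
\draw[double,double distance=2pt] (a) -- (d);
\draw[double,double distance=2pt] (b) -- (e);
\draw[double,double distance=2pt] (c) -- (f);
\end{tikzpicture}
\end{center}
A horizontal link is one edge, a vertical link is two parallel edges, and the three links at a block end at its three ports.  Say that a link has state $1$ if the matching uses one of its edges, and state $0$ otherwise.

For a nonzero contribution, the three links at each $K$ must have a common state.  Each $K$, together with its vertical link, then contributes $2$: in state $0$ this comes from the table, and in state $1$ from the choice of parallel edge.  Let $\alpha$, $\beta$, and $\gamma$ be the states at the left, right, and middle copies of $K$.  Working mod $2$, the upper $T$ forces $\gamma = 1+\alpha+\beta$.  The lower copies of $T$ then force the link to $v$ into state $1+\beta+\gamma=\alpha$, and the link to $v'$ into state $1+\alpha+\gamma=\beta$.  Thus $\alpha$ and $\beta$ play the roles of the edges $uv$ and $u'v'$, and each of their four settings has weight $2^3=8$.

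After removing all $t$ crossings, we have a planar graph $G'$ with $\mu(G')=8^t \mu(G)$.  Replacing each weight $i \in \{-1,0,1\}$ by a variable $x_i$ turns $\mu(G')$ into a polynomial $Q(x_{-1},x_0,x_1)$ of degree at most $|V(G')|$.  When the $x_i$ are positive integers, $Q$ is the number of matchings of the planar graph obtained by attaching $x_i-1$ leaves to each vertex of weight $i$.  An oracle for counting planar matchings therefore lets us interpolate $Q$, and $8^{-t} \,Q(-1,0,1)$ is the permanent we started with.
\end{proof}

\section{Conclusion}

The factor $k(1-k)$ in~\eqref{eq:coeff} accounts for both easy cases of the fermionant.  At $k=0$ every cover has weight zero.  At $k=1$ the covers of a square sum to zero, because its two midpoints give equal rows in a determinant.  For any other $k$, the squares survive and count matchings.

Mertens and Moore asked for a more direct reduction from the permanent.  If planarity is not required, the one here is especially short.  Equations~\eqref{eq:poly} and~\eqref{eq:coeff} hold for nonplanar $G$, and~\eqref{eq:poly} also holds at $s=0$.  So if $G$ is the bipartite graph of a $q \times q$ matrix of zeros and ones, the coefficient of $r^q$ in $P(r,0)$ is $(k(1-k)/16)^q$ times its permanent.

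Since our proof interpolates, it concerns exact computation only.  For the hardness of approximation noted in~\cite{mm}, the connection with the Tutte polynomial remains useful.  Our graphs also have vertices of large degree.  Is there an equally short proof for $k=2$ on subgraphs of the square lattice, closer to the physical setting of~\cite{cw}?

\end{document}
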